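\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ahalf}{\mathcal{A}^{1/2}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\spec}{\operatorname{spec}\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[MGT equation with memory: exact decay rate]{Moore-Gibson-Thompson equation with memory: stability criterion and exact decay rate of energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Moore-Gibson-Thompson equation with an arbitrary non-increasing memory kernel of admissible mass. We give a necessary and sufficient condition for uniform decay of the energy, and an explicit formula for the rate. The formula bounds the energy from above and from below, up to a constant factor and a dilation of time. For log-convex kernels that decay more slowly than any exponential, the energy is asymptotic to a multiple of the kernel. For merely convex kernels it need not be bounded by any power of the kernel. We also find the exact range of non-critical parameters in which memory can destabilize the equation, and the rate for regular data in the critical case.
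\end{abstract}

\maketitle

\section{Introduction}

This paper determines when, and how fast, the energy decays for the Moore-Gibson-Thompson (MGT) equation with memory
\begin{equation}\label{mgt}
\tau u_{ttt}+\alpha u_{tt}+c^2\A u+b\A u_t-\int_0^t g(t-s)\A u(s)\,ds=0,
\end{equation}
with initial data
\begin{equation}
(u,u_t,u_{tt})(0)=U_0=(u_0,u_1,u_2)\in V\times V\times H.
\end{equation}
Here $\tau,\alpha,b,c>0$, the operator $\A$ is positive and self-adjoint in a real Hilbert space $H$, and $V=\mathcal D(\Ahalf)$. Put $\gamma=\alpha-c^2\tau/b$. The case $\gamma>0$ is called non-critical.

Lasiecka and Wang \cite{LW2} showed that, for $\gamma>0$, the energy decays at the rate prescribed by a differential inequality for $g$, provided $g(0)$ is small. One would like to know that the energy decays like $g$ for every non-increasing kernel. This is false for two separate reasons: the solution may grow, and a stable solution may decay much more slowly than $g$. We prove the statement that does hold for every such kernel.

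{\it Notations:}
\begin{itemize}
\item $G=\int_0^\infty g$; $\hat g$ is the Laplace transform; $*$ is convolution on $(0,\infty)$.
\item $U=(u,u_t,u_{tt})$ and $|U|^2=\|\Ahalf u\|^2+\|\Ahalf u_t\|^2+\|u_{tt}\|^2$.
\item $F(t)=|U(t)|^2+\int_0^tg(t-s)\|\Ahalf(u(t)-u(s))\|^2ds$ is the standard energy of \cite{LW2}, shown there to be equivalent to the natural energy.
\item $\E(t)=\sup\{F(s): s\ge t,\ F(0)\le1\}$ is the uniform decay rate.
\item $P_\lambda(z)=\tau z^3+\alpha z^2+b\lambda z+c^2\lambda$ and $\Delta_\lambda(z)=P_\lambda(z)-\lambda\hat g(z)$.
\end{itemize}

\subsection{Main results}

The following is assumed throughout.

\begin{assumption}\label{ass}
\
\begin{enumerate}
\item $g:(0,\infty)\to[0,\infty)$ is non-increasing and $0<G<c^2$.
\item $\A\ge\lambda_1$ for some $\lambda_1>0$.
\end{enumerate}
\end{assumption}

The kernel may have jumps and flat parts, and may be unbounded at $0$. A weak solution is a function $u\in C^1([0,\infty);V)\cap C^2([0,\infty);H)$ that satisfies \eqref{mgt} in $V'$. We call the system \emph{stable} if $\E(t)\to0$.

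\begin{theorem}[Existence and stability]\label{thm:stab}
For every $U_0$ there is a unique weak solution. The system is stable if and only if
\begin{equation}\label{S}
\Delta_\lambda(z)\neq0\qquad\text{for all }\lambda\in\spec,\ \Re z\ge0,
\end{equation}
and, in addition, $\gamma>0$ or $\A$ is bounded.
\end{theorem}

Define
\begin{equation}\label{rate}
\Lambda(t)=\frac1t\,\sup_{0<s\le t}\Big(\frac{s\,g(s)}{c^2}\Big)^{t/s},\qquad \Theta(t)=g(t)+\Lambda(t)^2 .
\end{equation}
Both functions are non-increasing and tend to zero (Proposition \ref{prop:Lambda}).

\begin{theorem}[Exact decay rate]\label{thm:main}
If the system is stable, there are constants $C,K\ge1$ such that
$$C^{-1}\,\Theta(Kt)\le\E(t)\le C\,\Theta(t/K),\qquad t\ge1.$$
Moreover, $|U(t)|\le C\Lambda(t/K)|U_0|$.
\end{theorem}

\begin{remark}
In particular, a stable system decays exponentially if and only if $g$ does. The term $\Lambda^2$ cannot be omitted: Proposition \ref{prop:ex} gives a convex kernel for which $\E(t)$ is not $O(g(\beta t)^\epsilon)$ for any $\beta,\epsilon>0$. We do not determine the best $K$.
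\end{remark}

For regular kernels no dilation of time is needed.

\begin{theorem}[Decay without dilation]\label{thm:logconvex}
Let the system be stable. Let $y:[0,\infty)\to(0,\infty)$ be log-convex and integrable, with $t^{-1}\log y(t)\to0$. Then, as $t\to\infty$,
$$\E(t)=O(y(t))\quad\text{if and only if}\quad g(t)=O(y(t)).$$
In that case $|U(t)|\le C_\beta\, y(\beta t)|U_0|$ for each $\beta\in(0,1)$. If $g(t)/y(t)\to1$, then every solution satisfies
$$\lim_{t\to\infty}\frac{F(t)}{g(t)}=\int_0^\infty\|\Ahalf u(s)\|^2ds .$$
\end{theorem}

This applies, for example, to kernels asymptotic to a multiple of $t^{-p}$ or $t^{-1}(\log t)^{-p}$ with $p>1$, or of $e^{-t^r}$ with $0<r<1$.

\begin{corollary}\label{cor}
Let the system be stable, and let $0<g\in C^1[0,\infty)$ satisfy $g'\le-\xi\,\Phi(g)$. Here $\xi(t)>0$ is continuous and non-increasing, and $\Phi$ is convex on $[0,\infty)$, with $\Phi(0)=0$ and $\Phi>0$ elsewhere. Let $y'=-\xi\,\Phi(y)$, $y(0)=g(0)$. Then $\E(t)\le C(y(t)+e^{-\epsilon t})$ for some $\epsilon>0$.
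\end{corollary}

Next we make \eqref{S} explicit. Set $\kappa=\max_{x>0}(-\sin x/x)=0.2172\ldots$ and
$$D(\omega)=b\gamma\omega+\int_0^\infty g(s)(\alpha\sin\omega s+\tau\omega\cos\omega s)\,ds .$$

\begin{theorem}[Stable and unstable kernels]\label{thm:kernels}
Let $\gamma>0$.
\begin{enumerate}
\item The system is stable for every $\A$ if and only if $D(\omega)>0$ for all $\omega>0$.
\item Each of the following implies $D>0$:
\begin{itemize}
\item[(a)] $g$ is locally absolutely continuous and $\alpha g-\tau g'$ is non-increasing (for instance, $g$ is convex);
\item[(b)] $g(0+)\le 2b\alpha\gamma/\tau^2$;
\item[(c)] $G\le b\gamma/(\kappa\tau)$.
\end{itemize}
No larger absolute constant can replace $2$ in {\rm(b)}.
\item If $\alpha b\ge(1+\kappa)\tau c^2$, the system is stable for every $g$ and every $\A$. If $\alpha b<(1+\kappa)\tau c^2$, then for every unbounded $\A$ there are $\delta,\epsilon>0$ and a smooth positive kernel, with $G<c^2$ and $g'\le-\delta g$, for which some solution has $\limsup_{t\to\infty} e^{-\epsilon t}F(t)=\infty$.
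\end{enumerate}
\end{theorem}

For $\gamma=0$ and unbounded $\A$, Theorem \ref{thm:stab} rules out uniform decay. We then use regular data and put
$$\E_\theta(t)=\sup\{F(s):s\ge t,\ |\A^{\theta/2}U_0|\le1\}.$$

\begin{theorem}[Critical case]\label{thm:crit}
Let $\gamma=0$ and $\theta>0$, let $\A$ be unbounded, and let $g\in C^2[0,\infty)$ be convex. There are $C,K\ge1$ such that
$$C^{-1}\Theta(Kt)\le\E_\theta(t)\le C\big(t^{-\theta}+\Theta(t/K)\big),\qquad t\ge1,$$
and $\E_\theta(t)\ge C^{-1}t^{-\theta}$ for all large $t\in\spec$.
\end{theorem}

Since $\E_\theta$ is monotone, the last bound extends to all large $t$ if, for some $L$, the spectrum meets $[t,Lt]$ for all large $t$. This is so for the Dirichlet Laplacian on a bounded domain, where a kernel $g\asymp t^{-p}$ therefore gives $\E_\theta(t)\asymp t^{-\min(\theta,p)}$.

\subsection{Background}

The MGT equation models sound in thermally relaxing fluids, and the convolution term accounts for molecular relaxation. Exponential decay for \eqref{mgt} was proved in \cite{LW1} for convex kernels with $g'\le-\delta g$. General rates were then obtained in \cite{LW2}.

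Liu, Chen and Chen \cite{LCC} treated the inequality $g'\le-\xi\Phi(g)$, which Mustafa \cite{Mu} had used for the viscoelastic wave equation. Bounds of that type carry an unspecified constant in front of $\int_0^t\xi$; Corollary \ref{cor} has none. Conti, Liverani and Pata \cite{CLP} proved exponential decay assuming only an exponential upper bound on $g$, together with a slightly stronger form of condition (a) in Theorem \ref{thm:kernels}. They point out that other rates can be treated along the lines of \cite{CP}. These results are upper bounds, proved under convexity, smallness or a condition such as (a). To our knowledge, the two-sided formula for arbitrary monotone kernels and the threshold $1+\kappa$ are new.

In the critical case, Dell'Oro, Lasiecka and Pata \cite{DLP1} proved, for a class of convex kernels, that exponential stability holds exactly when $\A$ is bounded. Polynomial rates for the critical equation are given by Nicaise and Bounadja \cite{NB}. Destabilization by a different memory term, acting on $\A u_t$, was shown in \cite{DLP2}. Bomisso \cite{Bo} recently obtained two-sided estimates for second order systems with completely monotone, regularly varying kernels.

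Our tools come from the theory of Volterra equations \cite{GLS}. For scalar equations with subexponential kernels, solutions are known to inherit the asymptotics of the kernel; see Appleby and Reynolds \cite{AR}. Truncating a kernel before applying an exponential weight is the device behind the Fuk-Nagaev inequalities \cite{FN}.

\subsection{Results for MGT}

We recall two results for comparison. Neither is used in the proofs.

\begin{theorem}[Kaltenbacher, Lasiecka and Marchand \cite{KLM}]
Let $g=0$. If $\gamma>0$, the energy decays exponentially. If $\gamma=0$, a suitable energy functional is conserved.
\end{theorem}

\begin{theorem}[Lasiecka and Wang \cite{LW2}]\label{thm:LW}
Let $\gamma>0$, $0<g\in C^1$, $G<c^2$ and $g(0)<b\alpha\gamma/\tau^2$. Suppose $g'\le-\Phi(g)$, where $\Phi\in C^1$ is convex and strictly increasing with $\Phi(0)=0$. Let $y'=-\Phi(y)$, $y(0)=g(0)$. Suppose also that $y^{1-\alpha_0}\in L^1$ for some $\alpha_0\in(0,1)$, and that near $0$ the function $\Phi$ is $C^2$ with $x^2\Phi''-x\Phi'+\Phi\ge0$. Then $F(t)\le Cy(\beta t+t_0)$ for some $C,\beta,t_0>0$.
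\end{theorem}

\begin{remark}
Here $y$ is bounded below by an exponential. So Theorem \ref{thm:kernels} and Corollary \ref{cor} give Theorem \ref{thm:LW} without its last two hypotheses, with twice the bound on $g(0)$, and with $\beta=1$ unless $y$ decays exponentially. By Theorem \ref{thm:kernels}(3), the restriction on $g(0)$ can be dropped for all $\A$ exactly when $\alpha b\ge(1+\kappa)\tau c^2$.
\end{remark}

\section{Proofs}

The first subsection reduces \eqref{mgt} to scalar convolution equations whose resolvents are uniformly integrable. The second proves the two-sided estimates. The third removes the dilation for log-convex majorants, and the fourth decides which kernels are stable.

Constants $C,K\ge1$ may grow from line to line. They never depend on $t$ or on the data, and they depend on $\lambda$ only where $\lambda$ is declared fixed. We write $e_\rho(t)=e^{-\rho t}$ and $\omega_\lambda=(b\lambda/\tau)^{1/2}$, and we set
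$$m(s)=\frac{sg(s)}{c^2}\le q:=\frac G{c^2}<1,\qquad \eta(t)=\inf_{0<s\le t}\frac1s\log\frac1{m(s)}.$$
Then $\eta$ is finite, positive and non-increasing, and $\Lambda(t)=t^{-1}e^{-t\eta(t)}$. Splitting a convolution at $t/2$ gives, for $\rho>0$,
\begin{equation}\label{eg}
(e_\rho*g)(t)\le\min\{G,\ Ge^{-\rho t/2}+g(t/2)/\rho\}.
\end{equation}
Let $\mu=-dg$, so that $g(t)=\mu((t,\infty))$ almost everywhere. Then
\begin{equation}\label{mu}
\int s\,d\mu(s)=G,\qquad z\hat g(z)=\int(1-e^{-zs})\,d\mu(s)\quad(\Re z\ge0).
\end{equation}

\subsection{Reduction to convolution equations}
\

{\bf Step I.} {\it The scalar problem.} Replace $\A$ by a number $\lambda\ge\lambda_1$, and write $|U|_\lambda$, $F_\lambda$ for the corresponding norm and energy. This linear Volterra problem has a unique solution, which is exponentially bounded and depends continuously on $\lambda$. The functions $x_0=\sqrt\lambda\,u$, $x_1=\sqrt\lambda\,u'$, $x_2=u''$ have transforms $N_j/\Delta_\lambda$, where
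\begin{align*}
N_0&=\sqrt\lambda\,\big[(\tau z^2+\alpha z+b\lambda)u_0+(\tau z+\alpha)u_1+\tau u_2\big],\\
N_1&=\sqrt\lambda\,\big[(\tau z^2+\alpha z)u_1+\tau zu_2-\lambda(c^2-\hat g)u_0\big],\\
N_2&=\tau z^2u_2-\lambda z(c^2-\hat g)u_0-\lambda(bz+c^2-\hat g)u_1 .
\end{align*}
Let $Q$ be a real cubic with leading coefficient $\tau$. Define $p$, $a$ and $f=f_j$ by $\hat p=1/Q$, $\hat a=1-\Delta_\lambda/Q$ and $\hat f=N_j/Q$. Then $x=x_j$ solves
\begin{equation}\label{conv}
x=f+a*x,\qquad\text{that is,}\qquad x=f+R*f,
\end{equation}
where $R=a+a*R$ is the resolvent of $a$. For $i=0,1,2$, the transform of $p^{(i)}$ is $z^i/Q$. Hence the bounds
\begin{equation}\label{p}
|p^{(i)}|\le C\lambda^{i/2-1}e_\rho\qquad(i=0,1,2)
\end{equation}
imply, term by term, that $|f|\le C|U_0|_\lambda(e_\rho+e_\rho*g)$.

\medskip
{\bf Step II.} {\it Three choices of $Q$.}

(a) For $\lambda$ in a bounded interval take $Q=\tau(z+1)^3$. Then \eqref{p} holds with $\rho=1/2$. Since $Q-P_\lambda$ has degree at most two, $|a|\le C(e_\rho+e_\rho*g)$, and $\lambda\mapsto a$ is continuous into $L^1$.

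(b) For large $\lambda$ take $Q=P_\lambda$, so that $a=\lambda p*g$. As $\lambda\to\infty$, $Q/\lambda\to bz+c^2$ locally uniformly, so $Q$ has a real root $z_0\to-c^2/b$. The sum and product of the roots show that the other two, $z_\pm$, are complex conjugate, with $\Re z_\pm\to-\gamma/(2\tau)$ and $|z_\pm|\sim\omega_\lambda$. Thus
\begin{equation}\label{res}
p(t)=\sum_k\frac{e^{z_kt}}{Q'(z_k)},\qquad Q'(z_0)\sim b\lambda,\qquad Q'(z_\pm)\sim-2b\lambda .
\end{equation}
So \eqref{p} and $|a|\le Ce_\rho*g$ hold with a real $\rho$ independent of $\lambda$. If $\gamma>0$ we may take $\rho>0$, and Proposition \ref{prop:RL} gives
\begin{equation}\label{ainf}
a\to a_\infty=b^{-1}e_{c^2/b}*g\quad\text{in }L^1,\qquad\|a_\infty\|_1=q<1.
\end{equation}

(c) Let $\gamma=0$ and let $g\in C^2[0,\infty)$ be convex, so that $g''\in L^1$. Now $P_\lambda=(\tau z+\alpha)(z^2+\omega_\lambda^2)$. For large $\lambda$ take
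$$Q=P_\lambda+\frac\tau b\big(g(0)z+g'(0)\big).$$
As in (b), we get $z_0\to-c^2/b=-\alpha/\tau$, $|z_\pm|\sim\omega_\lambda$ and \eqref{res}. The equation $Q(z_0)=0$ gives
$$\omega_\lambda^2(z_0+\alpha/\tau)\to d:=\frac{\alpha g(0)-\tau g'(0)}{b\tau}>0.$$
The roots add up to $-\alpha/\tau$, so $\Re z_\pm\sim-d/(2\omega_\lambda^2)$. Hence \eqref{p} holds with $\rho$ a fixed positive multiple of $1/\lambda$. Also, $Q(z_\pm)=0$ gives $z_\pm^2+\omega_\lambda^2=O(1)$.

Since $Q-\Delta_\lambda=\frac\tau b[(z^2+\omega_\lambda^2)\hat g-\widehat{g''}]$, we have
$$a=\frac\tau b\sum_k\frac1{Q'(z_k)}\,e^{z_k\cdot}*\big[(z_k^2+\omega_\lambda^2)g-g''\big].$$
The coefficient of $e^{z_0\cdot}*g$ tends to $1/b$, and all other coefficients are $O(1/\lambda)$. So Proposition \ref{prop:RL} gives \eqref{ainf} again, and
\begin{equation}\label{acrit}
|a|\le C\big(e_{\alpha/(2\tau)}*g+\lambda^{-1}e_\rho*(g+g'')\big).
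\end{equation}

\medskip
{\bf Step III.} {\it Existence and uniqueness.} For any $\gamma$, choices (a) and (b) and Gronwall's lemma give $|U(t)|_\lambda\le C_T|U_0|_\lambda$ on $[0,T]$, uniformly in $\lambda\ge\lambda_1$. Represent $\A$ as a multiplication operator and solve the scalar problem at each point. By dominated convergence this produces a weak solution. It is unique, because its projection on any bounded spectral subspace solves a Volterra equation with bounded coefficients.

Now $|U|^2$ and $F$ are integrals of $|U|_\lambda^2$ and $F_\lambda$. Hence scalar upper bounds that are uniform on $\spec$ pass to \eqref{mgt}. Conversely, data with spectral support shrinking to $\lambda\in\spec$ reproduce the scalar solution in the limit. Thus, with $\E_0=\E$,
\begin{equation}\label{transfer}
\E_\theta(t)=\sup_{\lambda\in\spec}\lambda^{-\theta}\sup\{F_\lambda(s):s\ge t,\ |U_0|_\lambda\le1\}.
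\end{equation}

\medskip
{\bf Step IV.} {\it Uniform bounds.} We consider two cases:
\begin{itemize}
\item[(N)] $\gamma>0$ or $\A$ is bounded;
\item[(C)] $\gamma=0$ and $g\in C^2[0,\infty)$ is convex.
\end{itemize}

\begin{lemma}\label{lem:red}
Assume \eqref{S}, and {\rm(N)} or {\rm(C)}. There are $\nu_0,M>0$ with the following property. Put $\nu=\nu_0$ in case {\rm(N)} and $\nu=\nu_0\lambda_1/\lambda$ in case {\rm(C)}. For each $\lambda\in\spec$ one can choose $Q$ so that $\|R\|_1\le M$ and
\begin{gather*}
|f|\le C|U_0|_\lambda(e_{2\nu}+e_{2\nu}*g),\\
|a(t)|\le Ch(t),\qquad h(t):=\nu e^{-\nu t}+e^{-\nu_0t}+g(t/4).
\end{gather*}
In case {\rm(N)} we also have $|a|\le C(e_{2\nu}+e_{2\nu}*g)$.
\end{lemma}

\begin{proof}
If $\A$ is bounded, use (a) on all of $\spec$. Otherwise use (b) or (c) for $\lambda>\lambda_*$. Here $\lambda_*$ is so large that $\|a\|_1\le(1+q)/2$, which is possible by \eqref{ainf}. The Neumann series then bounds $\|R\|_1$. On the compact set $\spec\cap[\lambda_1,\lambda_*]$ use (a). There $1-\hat a=\Delta_\lambda/Q$ has no zero in $\Re z\ge0$. By Proposition \ref{prop:PW}, $\|R\|_1$ is finite and locally bounded in $\lambda$, hence bounded.

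For small $\nu_0$, the pointwise bounds follow from Step II and \eqref{eg}. For the term with $g''$ in \eqref{acrit} we use
$$(e_\rho*g'')(t)\le|g'(0)|e^{-\rho t/2}+|g'(t/2)|$$
and the consequence of convexity $|g'(t/2)|\le\min\{|g'(0)|,4g(t/4)/t\}$.
\end{proof}

\medskip
{\bf Step V.} {\it Necessity in Theorem \ref{thm:stab}.} Let $\varphi=\varphi_\lambda$ be the scalar solution with data $(0,0,1)$, so that $\Delta_\lambda\hat\varphi=\tau$. Suppose $\E(t)\to0$. By \eqref{transfer}, for $\lambda\in\spec$ the functions $\varphi$ and $\varphi''$ are bounded, and $|\varphi''|\le\E^{1/2}$. So $\Delta_\lambda$ has no zero in $\Re z>0$, and there
\begin{equation}\label{abel}
\Big|\frac{\tau z^2}{\Delta_\lambda(z)}\Big|\le\frac{\epsilon(\Re z)}{\Re z},\qquad\text{where }\ \epsilon(r)=r\int_0^\infty e^{-rt}\E(t)^{1/2}dt\to0\ \text{ as }r\downarrow0.
\end{equation}
We have $\Delta_\lambda(0)>0$. By \eqref{mu}, $z\hat g(z)$ is Lipschitz in $\Re z\ge0$. So a zero $i\omega\ne0$ would give $\Delta_\lambda(i\omega+r)=O(r)$, contrary to \eqref{abel}. This proves \eqref{S}.

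Next, a direct computation shows that, locally uniformly in $\zeta$,
\begin{equation}\label{high}
\lambda^{-1}P_\lambda(i\omega_\lambda+\zeta)\to-2b\zeta-b\gamma/\tau\qquad(\lambda\to\infty).
\end{equation}
If $\A$ is unbounded, take $z=i\omega_\lambda+\zeta$ with $\zeta>0$ in \eqref{abel}, and let $\lambda\to\infty$ in $\spec$. Since $\hat g(z)\to0$, we get $|2\zeta+\gamma/\tau|\ge\zeta/\epsilon(\zeta)$ for all $\zeta>0$. This forces $\gamma>0$.

\subsection{Two-sided decay estimate}
In this subsection the hypotheses of Lemma \ref{lem:red} hold.

\medskip
{\bf Step 1: Pointwise bound for the resolvent.}

\begin{lemma}\label{lem:R}
For $t\ge K/\nu$ we have $|R(t)|\le C\big(\nu e^{-\nu t/K}+\Lambda(t/K)\big)$.
\end{lemma}

\begin{proof}
For $S>0$ and $0<\delta\le1/8$, put
$$\ell=\min\{\nu,\eta(S)\},\qquad\sigma=\delta\ell,\qquad a_1=a\mathbf 1_{[0,S]},\qquad\tilde a(s)=e^{\sigma s}a_1(s).$$
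For $s\le S$ we have $s\,g(s/4)=4c^2m(s/4)\le4c^2e^{-\eta(S)s/4}$. Therefore
\begin{equation}\label{tilt}
s|\tilde a(s)|\le Cse^{\sigma s}h(s)\le Ce^{-\ell s/8}\qquad(s\le S),
\end{equation}
with $C$ independent of $S$ and $\delta$. Using $e^{\sigma s}-1\le\sigma se^{\sigma s}$, we obtain
$$\|\tilde a-a\|_1\le C\delta+C\int_S^\infty h.$$
Fix $\delta$ small and $S_0\ge1$ large, both independent of $\lambda$, so that the right side is at most $1/(2+2M)$ whenever $S\ge S_0/\nu$. By Proposition \ref{prop:PW}, the resolvent $\tilde R$ of $\tilde a$ satisfies $\|\tilde R\|_1\le1+2M$.

Multiplying $\tilde R=\tilde a+\tilde a*\tilde R$ by $t$ and solving for $t\tilde R$ gives
$$t\tilde R=(\mathbf I+\tilde R)*(\mathbf I+\tilde R)*(t\tilde a),$$
where $\mathbf I$ is the unit for convolution. So $|\tilde R(t)|\le C/t$ by \eqref{tilt}. The resolvent of $a_1$ is $R_1=e^{-\sigma t}\tilde R$, and
$$R-R_1=(\mathbf I+R)*(a-a_1)*(\mathbf I+R_1),\qquad|a-a_1|\le Ch(S).$$
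Hence $|R(t)|\le C(t^{-1}e^{-\sigma t}+h(S))$ for all $t>0$ and $S\ge S_0/\nu$.

For $t\ge S_0/(\delta\nu)$ choose $S=\delta t$. Then
$$t^{-1}e^{-\sigma t}\le\nu e^{-\nu S}+\Lambda(S).$$
Proposition \ref{prop:Lambda} gives $h(S)\le\nu e^{-\nu S}+C\Lambda(S/K)$, and the lemma follows.
\end{proof}

{\bf Step 2: Upper bounds.}
Let $|U_0|_\lambda=1$. By Lemma \ref{lem:red} and \eqref{eg},
$$\|f\|_\infty\le C,\qquad\|f\|_1\le C/\nu,\qquad|f(s)|\le C\big(e^{-\nu s}+g(s/2)/\nu\big).$$
From \eqref{conv} we get
\begin{equation}\label{L1}
\|x\|_\infty\le C,\qquad\|x\|_1\le C/\nu,
\end{equation}
and
$$|x(t)|\le(1+M)\sup_{s\ge t/2}|f(s)|+\|f\|_1\sup_{s\ge t/2}|R(s)|.$$
Apply Lemma \ref{lem:R} for $t\ge2K/\nu$, and \eqref{L1} for smaller $t$. This yields
\begin{equation}\label{U}
|U(t)|_\lambda\le C\big(e^{-\nu t/K}+\min\{1,\Lambda(t/K)/\nu\}\big).
\end{equation}
Splitting the memory integral at $t/2$ gives
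$$F_\lambda(t)\le C\sup_{s\ge t/2}|U(s)|_\lambda^2+2g(t/2)\int_0^{t/2}|U(s)|_\lambda^2\,ds.$$
Consequently
\begin{equation}\label{F}
F_\lambda(t)\le C\big(e^{-\nu t/K}+\min\{1,\Lambda(t/K)/\nu\}^2+g(t/2)\min\{t,1/\nu\}\big).
\end{equation}

In case (N), $\nu$ is fixed and $\Lambda$ is bounded below by an exponential. After enlarging $K$, \eqref{U} and \eqref{F} give the upper bounds in Theorem \ref{thm:main}. This also completes the proof of Theorem \ref{thm:stab}.

In case (C), condition \eqref{S} always holds; see Step 2 of Subsection \ref{sec:kernels}. Multiply \eqref{F} by $\lambda^{-\theta}\le C\nu^\theta$. The first term is then at most $Ct^{-\theta}$, the second at most $C\Lambda(t/K)^{\min(\theta,2)}$, and the third at most $Cg(t/2)\,t^{\max(1-\theta,0)}$. Since $g(t)\le c^2\Lambda(t)\le c^2/t$, this proves the upper bound in Theorem \ref{thm:crit}.

\medskip
{\bf Step 3: Lower bounds.}
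We have $g(t)\le g(t-s)$ for $0<s<t$, and $tg(t)\le G$. So every solution satisfies
\begin{equation}\label{low}
g(t)\int_0^t\|\Ahalf u(s)\|^2ds\le2(1+G)F(t).
\end{equation}
The second source of slow decay is isolated in the next lemma.

\begin{lemma}\label{lem:low}
Fix $\lambda\in\spec$. Let $U=(\varphi,\varphi',\varphi'')$ with $\varphi=\varphi_\lambda$, and put $W(T)=\sup_{[T,2T]}|U|_\lambda$. Then $\Lambda(KT)\le C(W(T)+g(T))$ for $T\ge1$.
\end{lemma}

\begin{proof}
The polynomial $P_\lambda(-\sigma)/\lambda$ is bounded above on $\sigma\ge0$, say by $B_0$. Choose $s\le T$ with $\log(1/m(s))\le2s\eta(T)$. For $L\ge4$,
$$\int_{s/2}^sg(r)e^{L\eta(T)r}dr\ge\frac{c^2}2\,m(s)^{1-L/4}\ge\frac{c^2}2\,q^{1-L/4}.$$
Fix $L$, independent of $T$, so that the right side exceeds $B_0$. Since $P_\lambda(0)>\lambda G$, there is $\sigma$ with
\begin{equation}\label{root}
P_\lambda(-\sigma)=\lambda\int_0^Tg(s)e^{\sigma s}ds,\qquad0<\sigma\le L\eta(T)\le L\eta(1).
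\end{equation}

Let $B=\tau(\varphi''-\sigma\varphi'+\sigma^2\varphi)+\alpha(\varphi'-\sigma\varphi)+b\lambda\varphi$. Then $B(0)=\tau$ and
$$(e^{\sigma t}B)'=e^{\sigma t}\big(\lambda g*\varphi-P_\lambda(-\sigma)\varphi\big).$$
Integrate over $[0,2T]$ and put $g_2=g\mathbf 1_{(T,\infty)}$. By \eqref{root} and Fubini's theorem,
\begin{align*}
\tau={}&e^{2\sigma T}B(2T)+\lambda\int_0^Tg(s)e^{\sigma s}\int_{2T-s}^{2T}e^{\sigma t}\varphi(t)\,dt\,ds\\
&-\lambda\int_0^{2T}e^{\sigma t}(g_2*\varphi)(t)\,dt .
\end{align*}
The first two terms involve $U$ only on $[T,2T]$, and the integral in \eqref{root} is at most $B_0$. In the third, $|g_2*\varphi|\le g(T)\|\varphi\|_1$, and $\|\varphi\|_1<\infty$ by \eqref{L1}. So $\tau\le CTe^{2\sigma T}(W(T)+g(T))$, and hence
$$T^{-1}e^{-2LT\eta(T)}\le C(W(T)+g(T)).$$

Take $K=2L$. In the definition of $\Lambda(KT)$, the values $s\le T$ contribute at most the left side of the last inequality. The values $T<s\le KT$ contribute at most $m(s)/s\le g(T)/c^2$.
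\end{proof}

Keep $\lambda$ fixed. By \eqref{low}, $g(T)\le CF_\lambda(T)$ for $T\ge1$. Squaring the inequality of Lemma \ref{lem:low} therefore gives
$$\Theta(KT)\le C\sup_{s\ge T}F_\lambda(s).$$
By \eqref{transfer}, this proves the lower bound by $\Theta(Kt)$ in Theorems \ref{thm:main} and \ref{thm:crit}.

It remains to prove the last assertion of Theorem \ref{thm:crit}. Use choice (c) and let $\lambda\to\infty$. We have $\varphi_\lambda''=f+R*f$ with $f=\tau p''$. By \eqref{res},
$$f(t)=\Re e^{z_+t}+o(1)\qquad\text{uniformly in }t\ge0 .$$
By \eqref{ainf}, $R$ converges in $L^1$ to the resolvent of $a_\infty$. So $\|R*f\|_\infty\to0$ by Proposition \ref{prop:RL}. Since $\lambda\Re z_+$ is bounded and $|\Im z_+|\to\infty$, the maximum of $|\varphi_\lambda''|$ on $[\lambda,\lambda+1]$ stays bounded away from zero. Now \eqref{transfer} gives $\E_\theta(\lambda)\ge C^{-1}\lambda^{-\theta}$ for large $\lambda\in\spec$. \qed

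\subsection{Removing the dilation}

\begin{proof}[Proof of Theorem \ref{thm:logconvex}]
If $\E=O(y)$, then $g=O(y)$ by \eqref{low}. Conversely, suppose $g\le Cy$ on $[1,\infty)$. The function $\psi=-\log y$ is concave and non-decreasing, and $\psi(t)/t\to0$. Therefore
\begin{equation}\label{y}
y(s)y(t-s)\le y(0)y(t),\qquad y(t-s)/y(t)\to1\quad(t\to\infty,\ s\text{ fixed}).
\end{equation}
Also $e_{2\nu}/y$ is bounded and integrable, so $e_{2\nu}+e_{2\nu}*g\le Cy$. Thus in \eqref{conv}, with $|U_0|_\lambda=1$, we have $|a|+|f|\le Cy$ uniformly in $\lambda$.

Fix $\beta\in(0,1)$. Put $w(t)=1/y(\beta t)$ and $X(t)=\sup_{[0,t]}w|x|$. Then $wx=wf+J+a*(wx)$, where
$$J(t)=\int_0^ta(s)\big(w(t)-w(t-s)\big)x(t-s)\,ds .$$
As $wf$ is bounded, it follows that $X(T)\le(1+M)(C+\sup_{[0,T]}|J|)$.

For $s>\beta t$ we have $|a(s)|w(t)\le C$. By \eqref{L1}, that part of $J$ is bounded. Hence
$$|J(t)|\le C+C\,I(t)X(t),\qquad I(t)=\int_0^{\beta t}y(s)\Big(\frac{w(t)}{w(t-s)}-1\Big)ds .$$
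For $s\le\beta t$, concavity gives $\psi(\beta t)-\psi(\beta t-\beta s)\le\psi(s)-\psi(s-\beta s)$. So the integrand is at most $y((1-\beta)s)$. By \eqref{y} and dominated convergence, $I(t)\to0$.

Choose $t_0$ with $C(1+M)I(t)\le1/2$ for $t\ge t_0$. On $[0,t_0]$, $J$ is bounded by \eqref{L1}. Thus $X(T)\le C+X(T)/2$, which proves $|U(t)|\le C_\beta\, y(\beta t)|U_0|$.

Take $\beta=3/4$. Log-convexity gives
$$|U(t)|^2\le Cy(t)y(t/2)F(0).$$
Put $Z(t)=\int_0^tg(t-s)\|\Ahalf u(s)\|^2ds$. By the triangle inequality,
$$|F(t)^{1/2}-Z(t)^{1/2}|\le C|U(t)|=o\big(y(t)^{1/2}\big)|U_0| .$$
The part of $Z$ with $s>t-1$ is $o(y(t))F(0)$. For $s\le t-1$, \eqref{y} gives
$$\frac{g(t-s)}{y(t)}\|\Ahalf u(s)\|^2\le Cy(s/2)F(0),$$
which is integrable in $s$. Hence $F(t)\le Cy(t)F(0)$. If $g/y\to1$, then $g(t-s)/y(t)\to1$ for each $s$, and dominated convergence gives the stated limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
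The function $y$ need not be integrable, so we construct a smaller majorant. For $s>0$, let $y_s$ solve $y_s'=-\xi\Phi(y_s)$ with $y_s(s)=g(s)$. By comparison, $y_s\le g$ on $[0,s]$, and so $0<y_s\le y$ on $[0,\infty)$. The quotient $-y_s'/y_s=\xi\Phi(y_s)/y_s$ is non-increasing, so $y_s$ is log-convex. Hence
$$Y(t)=\sup_{s>0}y_s(t)e^{1-t/s}$$
is log-convex, and $g\le Y\le ey$. We have $y_s(t)\le g(t)$ for $s\ge t$, and $y_s(t)\le g(s)$ for $s<t$. Therefore
$$Y(t)\le eg(t)+e\sum_{j\ge0}e^{-2^j}g(2^{-j-1}t),$$
and $Y$ is integrable. If $t^{-1}\log Y(t)\to0$, Theorem \ref{thm:logconvex} gives $\E\le CY\le Cy$. Otherwise $Y$, and with it $g$, decays exponentially. Then so does $\E$, by Theorem \ref{thm:main} and Proposition \ref{prop:Lambda}.
\end{proof}

\subsection{Stable and unstable kernels}\label{sec:kernels}
We prove Theorem \ref{thm:kernels}.

\medskip
{\bf Step 1: The frequency condition.}
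This step holds for any $\gamma$. The function $\chi(z)=bz+c^2-\hat g(z)$ has positive real part in $\Re z\ge0$, and $\Delta_\lambda=z^2(\tau z+\alpha)+\lambda\chi$. Using principal values, set
$$\vartheta(z)=2\arg z+\arg(\tau z+\alpha)-\arg\chi(z)\in(-2\pi,2\pi).$$
A point $z\neq0$ with $\Re z\ge0$ is a zero of some $\Delta_\lambda$, $\lambda>0$, exactly when $\vartheta(z)=\pm\pi$.

The function $\vartheta$ is bounded and harmonic in $\Re z>0$, and continuous up to the boundary except at $0$. It is odd under conjugation, so it vanishes on $(0,\infty)$. For $\omega>0$, the number $\pi-\vartheta(i\omega)$ lies in $(-\pi,\pi)$ and is the argument of $\chi(i\omega)(\alpha-i\tau\omega)$. The imaginary part of this product is $D(\omega)$.

If $D>0$ on $(0,\infty)$, then $|\vartheta|<\pi$ on the boundary, and hence inside by the Poisson formula. So \eqref{S} holds for every $\A$. If $D(\omega)\le0$ for some $\omega>0$, then $\vartheta(i\omega)\ge\pi$, and by continuity $\vartheta$ takes the value $\pi$. So \eqref{S} fails for some scalar $\A=\lambda$. With Theorem \ref{thm:stab}, this proves part (1).

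\medskip
{\bf Step 2: Sufficient conditions.}
By \eqref{mu},
\begin{equation}\label{D}
D(\omega)=b\gamma\omega+\int\Big[\frac\alpha\omega(1-\cos\omega s)+\tau\sin\omega s\Big]d\mu(s).
\end{equation}

Under (a), the integral equals $\int_0^\infty(\alpha g-\tau g')\sin\omega s\,ds$. This is non-negative, being the sine transform of a non-negative, non-increasing function. In case (C), the integral in \eqref{D} is strictly positive: $\int\sin\omega s\,d\mu\ge0$ by convexity, and $\int(1-\cos\omega s)\,d\mu>0$ since $\mu\ne0$ is absolutely continuous. So \eqref{S} holds in case (C), as claimed earlier.

The minimum over $s>0$ of the bracket in \eqref{D} is
\begin{equation}\label{min}
-\frac{\tau^2\omega}{\alpha+\sqrt{\alpha^2+\tau^2\omega^2}}>-\frac{\tau^2\omega}{2\alpha}.
\end{equation}
As $\mu$ has mass $g(0+)$, (b) implies $D>0$. The bracket is also strictly greater than $-\kappa\tau\omega s$. So $D(\omega)>\omega(b\gamma-\kappa\tau G)$, which handles (c).

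To see that $2$ is optimal, fix $\tau,\alpha,d_0>0$ and $g_0>2\alpha d_0/\tau^2$. Choose $\omega$ so small that $g_0$ times the left side of \eqref{min} is less than $-d_0\omega$. Let $s_0$ be a point where the minimum is attained. Take $g=g_0\mathbf 1_{(0,s_0)}$, $c^2>g_0s_0$ and $b=(d_0+\tau c^2)/\alpha$. Then $b\gamma=d_0$ and $D(\omega)<0$. Part (2) is proved.

\medskip
{\bf Step 3: The threshold.}
The inequality $\alpha b\ge(1+\kappa)\tau c^2$ is the same as $c^2\le b\gamma/(\kappa\tau)$. When it holds, every kernel satisfies (c).

Suppose it fails. Choose $G_*$ with $b\gamma/(\kappa\tau)<G_*<c^2$, and $x_*$ with $\sin x_*=-\kappa x_*$, $x_*>0$. The kernel $(G_*/x_*)\mathbf 1_{(0,x_*)}$ has mass $G_*$, and its transform at $i$ has real part $-\kappa G_*$. Approximating it in $L^1$, we find a smooth $g_*>0$ such that
$$g_*'\le-\delta_*g_*\ \text{ for some }\delta_*>0,\qquad\int_0^\infty g_*<c^2,\qquad\Re\hat g_*(i)<-b\gamma/\tau .$$
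For $\lambda\in\spec$ take $g(t)=\omega_\lambda g_*(\omega_\lambda t)$. It has the same mass as $g_*$, and $\hat g(z)=\hat g_*(z/\omega_\lambda)$. By \eqref{high},
$$\lambda^{-1}\Delta_\lambda(i\omega_\lambda+\zeta)\to-2b\zeta-b\gamma/\tau-\hat g_*(i)\qquad(\lambda\to\infty),$$
locally uniformly in $\Re\zeta>0$. The limit has a zero in this half-plane. By Hurwitz's theorem, for large $\lambda\in\spec$ the function $\Delta_\lambda$ has a zero $z_*$ with $\Re z_*>0$.

Fix such a $\lambda$, and let $0<\epsilon<\Re z_*$. Since $\Delta_\lambda\hat\varphi_\lambda=\tau$, the function $e^{-\epsilon t}\varphi_\lambda(t)$ is unbounded. By Step III, the operators $U_0\mapsto e^{-\epsilon t}U(t)$ are not uniformly bounded. The Banach-Steinhaus theorem gives a solution for which $e^{-\epsilon t}|U(t)|$ is unbounded. This proves part (3). \qed

\section{Appendix}

\begin{proposition}[Paley-Wiener]\label{prop:PW}
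Let $a\in L^1(0,\infty)$. Its resolvent $R$ is in $L^1$ if and only if $1-\hat a(z)\ne0$ for $\Re z\ge0$. In that case, if $\|\tilde a-a\|_1\le1/(2+2\|R\|_1)$, the resolvent $\tilde R$ of $\tilde a$ satisfies $\|\tilde R\|_1\le1+2\|R\|_1$.
\end{proposition}

\begin{proof}
The first assertion is \cite[Chapter 2, Theorem 4.1]{GLS}. For the second, write $\mathbf I-\tilde a=(\mathbf I-a)*\big(\mathbf I-(\mathbf I+R)*(\tilde a-a)\big)$ and invert the last factor by a Neumann series.
\end{proof}

\begin{proposition}\label{prop:RL}
Let $v\in L^1(0,\infty)$. As $|z|\to\infty$ in a strip $-C\le\Re z<0$,
$$|\Re z|\,\|e^{z\cdot}*v\|_1\to0\qquad\text{and}\qquad\|e^{z\cdot}*v\|_\infty\to0.$$
\end{proposition}

\begin{proof}
Both quantities are at most $\|v\|_1$, so by density we may take $v\in C_c^1(0,\infty)$. Then $e^{z\cdot}*v=z^{-1}(e^{z\cdot}*v'-v)$, and both are $O(1/|z|)$.
\end{proof}

\begin{proposition}\label{prop:Lambda}
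The function $\Lambda$ is non-increasing, and
$$g(t)/c^2\le\Lambda(t)\le1/t,\qquad\Lambda(t)\ge C^{-1}e^{-Ct}.$$
If $g$ decays exponentially, so does $\Lambda$.
\end{proposition}

\begin{proof}
The choice $s=t$ in \eqref{rate} gives $\Lambda\ge g/c^2$, and $m<1$ gives $\Lambda\le1/t$. Let $t'>t$. The terms of $\Lambda(t')$ with $s\le t$ are at most the corresponding terms of $\Lambda(t)$. Those with $s>t$ are at most $m(s)/s\le g(t)/c^2\le\Lambda(t)$. So $\Lambda$ is non-increasing. The exponential lower bound follows from this and from $\eta(t)\le\eta(1)$ for $t\ge1$. Finally, if $g$ decays exponentially, then $\inf\eta>0$, because $m\le q<1$.
\end{proof}

\begin{proposition}[Energy slower than the kernel]\label{prop:ex}
Let $\gamma>0$, $s_j=2^{j!}$ and
$$g(t)=c^2\sum_{j\ge1}\frac1{j^2s_j}\Big(1-\frac t{s_j}\Big)_+^2 .$$
This kernel is positive, convex and $C^1$, and $t^{-1}\log g(t)\to0$. For every $\A$ the system is stable, but
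$$\limsup_{t\to\infty}\frac{\E(t)}{g(\beta t)^\epsilon}=\infty\qquad\text{for all }\beta,\epsilon>0.$$
\end{proposition}

\begin{proof}
We have $G=\pi^2c^2/18<c^2$, and stability follows from convexity. Note that $s_{j+1}=s_j^{j+1}$. On $[s_j/2,s_{j+1}/2]$, the term of index $j+1$ shows that $\log(1/g)\le Cj\log s_j=o(s_j)$. Hence $t^{-1}\log g(t)\to0$.

We may assume $\beta\le1$. Put $t_j=s_j/\beta$. Then $g(\beta t_j)\le Cs_j^{-j-1}$. On the other hand, $m(s_j/2)\ge1/(8j^2)$, so
$$\Lambda(Kt_j)\ge(Kt_j)^{-1}(8j^2)^{-2K/\beta}.$$
By Theorem \ref{thm:main}, $\E(t_j)\ge s_j^{-3}$ for large $j$, and the claim follows.
\end{proof}

\end{document}
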